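\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}[section]

\newcommand{\TT}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}

\title{Sublinear growth of uniformly Kreiss bounded operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Berm\'udez, Bonilla, M\"uller and Peris proved that a uniformly Kreiss bounded operator $T$ on a Hilbert space satisfies $\|T^n\|=o(n)$. We deduce this theorem from one integral formula for $T^n/(n+1)$ and one use of Pythagoras' theorem. The formula holds in every Banach space. As a consequence, uniformly Kreiss bounded operators on reflexive spaces are mean ergodic. A variant of the argument gives $\|T^n\|=O(n^{1-\e})$ for Kreiss bounded operators on uniformly convex spaces.
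\end{abstract}

\section{Introduction}

Let $X\neq\{0\}$ be a complex Banach space and let $B(X)$ be the algebra of its bounded operators. We write $\TT$ for the unit circle and $d\la$ for its normalized Lebesgue measure. The Ces\`aro means of $T\in B(X)$ are the operators $M_n(T)$, where
$$
M_n(z):=\frac{1+z+\cdots+z^n}{n+1}.
$$

\begin{definition}
We call $T\in B(X)$
\begin{enumerate}
\item \emph{uniformly Kreiss bounded} if, for some $C_0$,
$$
\Bigl\|\sum_{j=0}^n\mu^{-j-1}T^j\Bigr\|\le\frac{C_0}{|\mu|-1}\qquad(|\mu|>1,\ n\ge0);
$$
\item \emph{Kreiss bounded} if its spectrum lies in the closed unit disc and $(|\mu|-1)\|(\mu I-T)^{-1}\|$ is bounded for $|\mu|>1$;
\item \emph{absolutely Ces\`aro bounded} if, for some $C$, we have $\sum_{j=0}^{n-1}\|T^jx\|\le Cn\|x\|$ for all $x\in X$ and $n\ge1$.
\end{enumerate}
\end{definition}

\begin{remark}
\begin{enumerate}
\item By \cite{MSZ}, uniform Kreiss boundedness amounts to the existence of a constant $C$ with
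\begin{equation}\label{ukb}
\|M_n(\la T)\|\le C\qquad(\la\in\TT,\ n\ge0).
\end{equation}
This is also the starting point in \cite{BBMP}. The implication we need is a summation by parts. For $n\ge1$ put $r=n/(n+1)$ and $A_k=\sum_{j=0}^k(r\la T)^j$. Then $\|A_k\|\le C_0(n+1)$, $r^{-n}\le e$ and
$$
(n+1)M_n(\la T)=r^{-n}A_n-\sum_{k=0}^{n-1}(r^{-k-1}-r^{-k})A_k,
$$
so one can take $C=2eC_0$.
\item An absolutely Ces\`aro bounded operator satisfies \eqref{ukb} with the same $C$, by the triangle inequality.
\end{enumerate}
\end{remark}

Condition \eqref{ukb} gives $\|T^n\|=O(n)$ at once. Aleman and Suciu \cite{AS} asked whether more is true.

\begin{question}\label{q}
Must a uniformly Kreiss bounded operator satisfy $\|T^n\|=o(n)$?
\end{question}

Berm\'udez, Bonilla, M\"uller and Peris \cite[Theorem 2.2]{BBMP} showed that the answer is positive on Hilbert spaces. On general Banach spaces it is negative \cite[Proposition 1.6]{LL}. For Kreiss bounded operators on Hilbert spaces, Bonilla and M\"uller \cite{BM} and Cohen, Cuny, Eisner and Lin \cite{CCEL} obtained the rate $O(n/\sqrt{\log n})$, and Cuny \cite{Cu} found logarithmic rates on UMD spaces. Recently Arnold \cite{Ar} improved these rates to $O(n^{1-\e})$, and Coine, Laforge and Ricard \cite{CLR} gave a short proof of his Hilbert space result. No single $\e>0$ works for all uniformly Kreiss bounded Hilbert space operators \cite{BM}.

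The Hilbert space proofs just mentioned bound a sum of terms $\|T^jx\|^2$ from above, and then bound it from below in terms of $\|T^Nx\|$. Most of the work goes into the lower bound. In \cite{BBMP,BM} it uses the adjoint, the reciprocals $1/\|T^jx\|$ and inequalities between means. In \cite{CCEL}, the shortest earlier proof we know, it uses the orbit estimate for the adjoint and a duality argument on each dyadic block. In \cite{Ar,CLR} it uses a convolution estimate and a recursion over scales. The proof below needs neither bound. It expresses $T^N/(N+1)$ directly in terms of Ces\`aro means, to which \eqref{ukb} applies as it stands.

Section 2 contains the whole proof. The remaining sections are applications of the method. In Section 3 we recover the two growth estimates of \cite{BBMP} for absolutely Ces\`aro bounded operators. In Section 4 we prove two results, on reflexive and on uniformly convex spaces, that we have not found in the literature.

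\section{Uniformly Kreiss bounded operators}

Given $T\in B(X)$, a vector $x$ and a polynomial $P$, we denote by $\|P\|_x$ the norm of the function $\la\mapsto P(\la T)x$ in $L^2(\TT,X)$:
$$
\|P\|_x:=\Bigl(\int_\TT\|P(\la T)x\|^2\,d\la\Bigr)^{1/2}.
$$

\begin{lemma}\label{key}
Let $T\in B(X)$ satisfy \eqref{ukb}. If $\deg P\le N$ and $P(1)=1$, then
$$
\frac{\|T^Nx\|}{N+1}\le C\|P\|_x\qquad(x\in X).
$$
\end{lemma}

\begin{proof}
The coefficient of $z^N$ in $M_N(z)P(z)$ is $P(1)/(N+1)$. Hence
$$
\frac{T^Nx}{N+1}=\int_\TT\la^{-N}M_N(\la T)P(\la T)x\,d\la,
$$
and this vector has norm at most $C\int_\TT\|P(\la T)x\|\,d\la\le C\|P\|_x$.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.2]{BBMP}}]\label{main}
Every uniformly Kreiss bounded operator $T$ on a Hilbert space $H$ satisfies $\|T^N\|=o(N)$. More precisely, with $C$ as in \eqref{ukb} and any integer $K\ge1$,
$$
\frac{\|T^N\|}{N+1}\le\frac{3C^2}{\sqrt K}\qquad(N\ge2^K).
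$$
\end{theorem}

\begin{proof}
Fix a unit vector $x$. The polynomials
$$
D_k(z):=2M_{2^{k+1}-1}(z)-M_{2^k-1}(z)=2^{-k}\sum_{2^k\le j<2^{k+1}}z^j\qquad(k\ge0)
$$
satisfy $D_k(1)=1$ and, by \eqref{ukb}, $\|D_k\|_x\le3C$. No two of them share a power of $z$, so the functions $\la\mapsto D_k(\la T)x$ are orthogonal in $L^2(\TT,H)$. By Lemma \ref{key} and Pythagoras' theorem,
\[
\frac{\|T^Nx\|}{N+1}\le C\,\Bigl\|\frac{D_0+\cdots+D_{K-1}}{K}\Bigr\|_x\le\frac{3C^2}{\sqrt K}.\qedhere
\]
\end{proof}

\begin{remark}
Integration over $\TT$, multiplication of a test function by $M_N(\la T)$, and dyadic blocks all occur in \cite{BBMP}. The rate is that of \cite{BM,CCEL}, and the average of the $D_k$ is a dual counterpart of the dyadic summation in those papers. The simplification comes from building the test function out of Ces\`aro means and reading off a single Fourier coefficient. Neither $T^*$ nor the intermediate norms $\|T^jx\|$ appear, and the inner product is used only in the last inequality.
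\end{remark}

\section{Absolutely Ces\`aro bounded operators}

Another choice of $P$ gives \cite[Corollary 2.6 and Theorem 2.4]{BBMP}. We keep from \cite{BBMP} the selection of indices with small $\|T^jx\|$ and the final harmonic sum. Sharper rates are known; see \cite{CCEL,Cu}.

\begin{theorem}
Let $T\in B(X)$ be absolutely Ces\`aro bounded. Then $\|T^N\|=o(N)$. If $X$ is a Hilbert space, then $\|T^N\|=o(N^{1/2})$.
\end{theorem}

\begin{proof}
Put $q=1$ for the first assertion and $q=2$ for the second. It suffices to find $B$ such that
\begin{equation}\label{qsum}
\sum_{j=0}^N\|T^jx\|^q\le B(N+1)\qquad(\|x\|=1,\ N\ge0).
\end{equation}
Indeed, \eqref{qsum} gives $\|T^j\|^q\le B(j+1)$, and therefore
$$
\|T^Nx\|^q\sum_{j=0}^N\frac1{j+1}\le B\sum_{j=0}^N\|T^{N-j}x\|^q\le B^2(N+1).
$$

For $q=1$, \eqref{qsum} is the hypothesis. Let $q=2$ and $m\ge1$. At least half of the indices $0\le j<m$ satisfy $\|T^jx\|\le2C$. If $P$ is the average of the corresponding monomials $z^j$, then $\|P\|_x^2\le8C^2/m$ by orthogonality. For $m\le n<2m$ the coefficient of $z^n$ in $2mM_{2m-1}P$ is $1$, so
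$$
\sum_{n=m}^{2m-1}\|T^nx\|^2\le\|2mM_{2m-1}P\|_x^2\le4m^2C^2\|P\|_x^2\le32C^4m.
$$
Summing over the powers of two $m\le N$ gives \eqref{qsum} with $B=64C^4$, since $C\ge1$.
\end{proof}

\section{Operators on reflexive spaces}

If we ask only for strong convergence of $T^N/N$, Mazur's theorem can replace that of Pythagoras. The next result contains \cite[Corollaries 2.5 and 2.7]{BBMP}.

\begin{theorem}
Let $T$ be a uniformly Kreiss bounded operator on a reflexive Banach space $X$. Then $T^Nx/N\to0$ for every $x\in X$, and $T$ is mean ergodic, that is, $M_n(T)$ converges strongly.
\end{theorem}

\begin{proof}
Fix $x\in X$. The functions $\la\mapsto D_k(\la T)x$ form a bounded sequence in $L^2(\TT,X)$, which is reflexive \cite[Section IV.1]{DU}. So a subsequence converges weakly. All Fourier coefficients of its limit vanish, hence the limit is $0$. Given $\e>0$, Mazur's theorem provides a convex combination $P$ of the $D_k$ with $\|P\|_x<\e$. By Lemma \ref{key}, $\|T^Nx\|\le C\e(N+1)$ for $N\ge\deg P$.

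The last assertion follows from the mean ergodic theorem \cite[Section 2.1]{Kr}: on a reflexive space, $M_n(T)$ converges strongly whenever $\sup_n\|M_n(T)\|<\infty$ and $T^n/n\to0$ strongly.
\end{proof}

On uniformly convex spaces there is a quantitative substitute for Pythagoras' theorem, and the averaging can be repeated. We use the following known facts.

\begin{enumerate}
\item[(a)] \cite{SW} Put $F_n(z):=\sum_{j=0}^{n-1}(n-j)z^j$. If $T$ is Kreiss bounded, there is $C$ with $\|F_n(\la T)\|\le Cn^2$ for all $\la\in\TT$ and $n\ge1$.
\item[(b)] \cite{Da} If $X$ is uniformly convex, so is $L^2(\TT,X)$.
\item[(c)] \cite{GG,Ja} For each uniformly convex space $Y$ there are $A>0$ and $p>1$ with the following property. If $y_0,\dots,y_{K-1}\in Y$ satisfy $\|\sum_{k\le l}a_ky_k\|\le3\|\sum_{k<K}a_ky_k\|$ for all scalars $a_k$ and all $l<K$, then $\|\sum_ky_k\|\le A(\sum_k\|y_k\|^p)^{1/p}$.
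\end{enumerate}

\begin{theorem}\label{uc}
Let $T$ be a Kreiss bounded operator on a uniformly convex space $X$. Then $\|T^N\|=O(N^{1-\e})$ for some $\e>0$.
\end{theorem}

\begin{proof}
Take $C$ from (a), and take $A,p$ from (c) with $Y=L^2(\TT,X)$. Fix an integer $K\ge1$ with $18ACK^{1/p-1}\le1/2$, and a unit vector $x$. Let $\mathcal P_m$ be the set of convex combinations of $1,z,\dots,z^m$.

If $P\in\mathcal P_N$, the coefficient of $z^N$ in $F_{2N}P$ is at least $N$. Integrating as in Lemma \ref{key}, we get
\begin{equation}\label{key2}
\|T^Nx\|\le4CN\|P\|_x\qquad(P\in\mathcal P_N,\ N\ge1).
\end{equation}

Put $E_n:=n^{-2}(F_{3n}-2F_{2n}+F_n)$. Its $j$-th coefficient is $n^{-2}\max\{0,n-|j-2n|\}$. Thus $E_n\in\mathcal P_{3n}$, and $\|E_n(\la T)\|\le18C$ on $\TT$.

Let $m\ge1$ and $P\in\mathcal P_m$. The function $y_k(\la):=(E_{8^km}P)(\la T)x$ has norm at most $18C\|P\|_x$ in $Y$, and its frequencies lie between $8^km$ and $4\cdot8^km$. The de la Vall\'ee Poussin kernel $V_n$ has $L^1$ norm at most $3$, and its Fourier coefficients equal $1$ for $|j|\le n$ and $0$ for $|j|\ge2n$. Convolution with $V_{4\cdot8^lm}$ fixes $y_k$ for $k\le l$ and annihilates $y_k$ for $k>l$. So (c) applies, and
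$$
Q:=\frac1K\sum_{k=0}^{K-1}E_{8^km}P\in\mathcal P_{8^Km}
\qquad\text{satisfies}\qquad
\|Q\|_x\le\tfrac12\|P\|_x.
$$

Starting from $P=1$ and $m=1$, we obtain for each $s\ge0$ a polynomial $P_s\in\mathcal P_{8^{Ks}}$ with $\|P_s\|_x\le2^{-s}$. For $8^{Ks}\le N<8^{K(s+1)}$, inequality \eqref{key2} now gives
\[
\|T^Nx\|\le4CN2^{-s}\le8CN^{1-1/(3K)}.\qedhere
\]
\end{proof}

\begin{remark}
The idea of iterating a fixed gain over scales is used in \cite{Ar,CLR}. By Enflo's renorming theorem \cite{En}, Theorem \ref{uc} holds on all superreflexive spaces. These include the UMD spaces treated in \cite{Ar,Cu}.
\end{remark}

In view of the example in \cite{LL}, some condition on the space is needed. We close with the resulting problem.

\begin{question}
For exactly which Banach spaces does Question \ref{q} have a positive answer?
\end{question}

\small
\begin{thebibliography}{99}

\bibitem{AS} A. Aleman and L. Suciu, On ergodic operator means in Banach spaces, \emph{Integral Equations Operator Theory} 85 (2016), 259--287.

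\bibitem{Ar} L. Arnold, Polynomial gaps below linear growth for Kreiss bounded semigroups and operators, arXiv:2608.13397.

\bibitem{BBMP} T. Berm\'udez, A. Bonilla, V. M\"uller and A. Peris, Ces\`aro bounded operators in Banach spaces, \emph{J. Anal. Math.} 140 (2020), 187--206. Statements are numbered as in the 2017 preprint, arXiv:1706.03638.

\bibitem{BM} A. Bonilla and V. M\"uller, Kreiss bounded and uniformly Kreiss bounded operators, \emph{Rev. Mat. Complut.} 34 (2021), 469--487.

\bibitem{CCEL} G. Cohen, C. Cuny, T. Eisner and M. Lin, Resolvent conditions and growth of powers of operators, \emph{J. Math. Anal. Appl.} 487 (2020), 124035.

\bibitem{CLR} C. Coine, M. Laforge and \'E. Ricard, Schur tests and estimates for positive semigroups on non commutative $L_p$, arXiv:2609.09339.

\bibitem{Cu} C. Cuny, Resolvent conditions and growth of powers of operators on $L^p$ spaces, arXiv:2002.06934.

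\bibitem{Da} M. M. Day, Some more uniformly convex spaces, \emph{Bull. Amer. Math. Soc.} 47 (1941), 504--507.

\bibitem{DU} J. Diestel and J. J. Uhl, Jr., \emph{Vector Measures}, Amer. Math. Soc., Providence, 1977.

\bibitem{En} P. Enflo, Banach spaces which can be given an equivalent uniformly convex norm, \emph{Israel J. Math.} 13 (1972), 281--288.

\bibitem{GG} V. I. Gurarii and N. I. Gurarii, Bases in uniformly convex and uniformly smooth Banach spaces, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 35 (1971), 210--215.

\bibitem{Ja} R. C. James, Super-reflexive spaces with bases, \emph{Pacific J. Math.} 41 (1972), 409--419.

\bibitem{Kr} U. Krengel, \emph{Ergodic Theorems}, de Gruyter, Berlin, 1985.

\bibitem{LL} Jian Li and Jie Li, Power growth of mean-L-stable operators on Banach spaces, arXiv:2608.09694.

\bibitem{MSZ} A. Montes-Rodr\'{\i}guez, J. S\'anchez-\'Alvarez and J. Zem\'anek, Uniform Abel--Kreiss boundedness and the extremal behaviour of the Volterra operator, \emph{Proc. London Math. Soc.} 91 (2005), 761--788.

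\bibitem{SW} J. C. Strikwerda and B. A. Wade, A survey of the Kreiss matrix theorem for power bounded families of matrices and its extensions, \emph{Banach Center Publ.} 38 (1997), 339--360.

\end{thebibliography}

\end{document}
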